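\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\tT}{\widetilde T}
\newcommand{\tU}{\widetilde U}
\newcommand{\bz}{\mathbf z}
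\DeclareMathOperator{\den}{den}

\title{The Typical Length of Finite Pierce Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For \(1\le a\le n\), let \(\PP(n,a)\) be the number of steps that the
iteration \(a\mapsto n\bmod a\) takes to reach zero. This is the length of
the Pierce expansion of \(a/n\). Erd\H{o}s and Shallit suggested that its
average over \(a\) is \(\gg\log n\), and the best previous lower bound, due
to Ahn, has order \(\sqrt{\log n}\). We prove that
\[
  \PP(n,a)\gg\frac{\log n}{\log\log n}
\]
for every large \(n\) and almost all \(a\), and that throughout this range
the digits of \(a/n\) are distributed like those of a random real number. We
also prove that the typical length does not have order \(\log n\) uniformly
in \(n\). It follows that the suggestion of Erd\H{o}s and Shallit and
Shallit's conjecture \(\max_a\PP(n,a)\ll\log n\) cannot both be true.
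\end{abstract}

\section{Introduction}

Given integers \(1\le a\le n\), put \(a_0:=a\) and \(a_{j+1}:=n\bmod a_j\),
and let \(\PP(n,a)\) be the first index \(j\) with \(a_j=0\). The quotients
\(q_{j+1}:=\lfloor n/a_j\rfloor\) are the digits of the Pierce expansion
\[
  \frac an=\frac1{q_1}-\frac1{q_1q_2}+\frac1{q_1q_2q_3}-\cdots,
\]
and \(\PP(n,a)\) is its length. Write
\[
  \PP(n):=\max_{1\le a\le n}\PP(n,a),
  \qquad
  \overline\PP(n):=\frac1n\sum_{a=1}^n\PP(n,a).
\]
Shallit~\cite[p.~38]{Shallit} conjectured that \(\PP(n)\ll\log n\).
Erd\H{o}s and Shallit~\cite[Theorem~7 and p.~44]{ErdosShallit} proved
\(\overline\PP(n)\gg\log\log n\) and suggested that
\(\overline\PP(n)\gg\log n\). Recently Ahn~\cite{Ahn} obtained
\[
  \overline\PP(n)\ge(1-o(1))\sqrt{2\log n},
\]
together with a bound of the same order for almost all \(a\). This is as far
as one can go by counting fractions in intervals. The first \(k\) digits
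typically confine \(a/n\) to an interval of length about \(\e^{-k^2/2}\), so
after \(\sqrt{2\log n}\) steps they determine \(a\). Our first result passes
this barrier and comes within a factor \(\log\log n\) of the suggested bound.

\begin{theorem}\label{thm:main}
For every \(A>0\) there is \(c>0\) such that, for all large \(n\),
\[
  \PP(n,a)\ge c\,\frac{\log n}{\log\log n}
\]
for all but \(O_A(n(\log n)^{-A})\) of the integers \(1\le a\le n\). In
particular, \(\overline\PP(n)\gg\log n/\log\log n\).
\end{theorem}

We deduce this from a description of the digits. For real \(x\in(0,1]\), put
\(x_0:=x\) and, as long as \(x_j>0\),
\[
  q_{j+1}(x):=\lfloor1/x_j\rfloor,\qquad x_{j+1}:=1-q_{j+1}(x)x_j.
\]

\begin{theorem}\label{thm:digits}
For every \(A>0\) there is \(c>0\) with the following property. Let \(n\) be
large, \(0\le k\le c\log n/\log\log n\), \(1\le\ell\le\log\log n\) and
\(\mathcal V\subseteq\mathbb N^\ell\). Then the proportion of
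\(1\le a\le n\) for which \(\PP(n,a)\ge k+\ell\) and
\((q_{k+1},\dots,q_{k+\ell})(a/n)\in\mathcal V\) is
\[
  \operatorname{meas}\{x\in(0,1):(q_{k+1},\dots,q_{k+\ell})(x)\in\mathcal V\}
  +O_A\bigl((\log n)^{-A}\bigr).
\]
\end{theorem}

For example, Shallit's central limit theorem for
\((\log q_k-k)/\sqrt k\) in~\cite{Shallit} holds for the fractions with
denominator \(n\) whenever \(k\to\infty\) in this range.

For a typical real \(x\) one has \(x_k=\e^{-k+o(k)}\), and this leads one to
expect \(\PP(n,a)\sim\log n\) for most \(a\). Our last theorem shows that
this expectation is false, even as to the order of magnitude.

\begin{theorem}\label{thm:coupling}
For every \(\varepsilon,A>0\) there are arbitrarily large integers
\(n'\mid n\) with \(n'\le n^\varepsilon\) such that, uniformly in
\(\mathcal V\subseteq\mathbb N\),
\[
  \frac{\#\{a\le n:\PP(n,a)\in\mathcal V\}}n
  =\frac{\#\{a\le n':\PP(n',a)\in\mathcal V\}}{n'}
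  +O_{\varepsilon,A}\bigl((\log n)^{-A}\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:conjectures}
\begin{enumerate}
\item[(a)] There are no constants \(C>c>0\) such that, for all large \(n\),
at least two thirds of the \(a\le n\) satisfy
\(c\log n\le\PP(n,a)\le C\log n\).
\item[(b)] If \(\PP(n)\ll(\log n)^{O(1)}\) and
\(\overline\PP(n)\ll\log n\), then
\(\liminf\overline\PP(n)/\log n=0\). In particular, at least one of the
conjectures \(\PP(n)\ll\log n\) and \(\overline\PP(n)\gg\log n\) is false.
\end{enumerate}
\end{corollary}

We do not determine which of the two conjectures fails.
Remark~\ref{rem:end} explains why we expect it to be the second.

For the maximal length, Erd\H{o}s and Shallit~\cite{ErdosShallit} proved
\(\PP(n)\ll n^{1/3+\varepsilon}\), and Chase and Pandey~\cite{ChasePandey}
lowered the exponent by \(2/177\). The bound
\(\PP(n)\gg\log n/\log\log n\) for all \(n\) is due to
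Ke\v{s}elj~\cite{Keselj} and, independently, to Chase and Pandey.
Theorem~\ref{thm:main} shows that this order, previously known for specially
chosen numerators, is reached by almost all of them. The sets of values of
\(a_j\) are essentially the iterated remainder sets of Baraskar and
Vukusic~\cite{BaraskarVukusic}. Baraskar, Gokhale, Jain and Kie\.zun studied
their size for \(j=1\) in~\cite{BGJKerror} and for fixed \(j\)
in~\cite{BGJKiterated}. The exact formula in Section~\ref{sec:exact} is a
version, with multiplicities, of the congruence description
in~\cite{BGJKiterated}.

Our strategy is modelled on Tao's work on the Collatz map~\cite{Tao}. There
too a direct count controls only a short stretch of a typical orbit, and
successive stretches are joined by means of approximately invariant measures
with little fine-scale structure. In Tao's setting the moduli are powers of
\(3\). Here they are products of digits, which change from orbit to orbit,
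and the mixing comes from a different source, namely moments of character
sums and bounds for Gauss sums. The reduction of a mean square to
correlations between dilates is in the spirit of K\'atai~\cite{Katai}. The
removal of integers with too many prime factors before bounding an operator
also occurs in the work of Helfgott and
Radziwi{\l}{\l}~\cite{HelfgottRadziwill}.

\subsection{Overview}
The number of \(a\) with \(a_k=b\) is a sum of indicator functions of residue
classes, with moduli \(q_1\cdots q_k\). It therefore has a Fourier expansion
with frequencies \(\eta\in\Q/\Z\). For large \(k\) the moduli exceed \(n\),
and the expansion gives no direct information about the integers \(b\le n\).

Call \(\eta\) \emph{low} if \(n\eta\) has a small denominator, and
\emph{high} otherwise. One step of the iteration sends high frequencies to
high frequencies, and sends the low part to a new low part plus some new high
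frequencies. The low part is easy to estimate. The main point is that the
high frequencies die out. In a suitable weighted mean square, the diagonal
terms contract by a factor \(1/2\) at each step. The off-diagonal terms
compare orbits that merge using different digits, and they are negligible
(Lemma~\ref{lem:decorrelation}).

Thus the high frequencies created at any given time are negligible after
\(r\asymp\log\log n\) further steps. These steps involve moduli of size only
\(\exp(O(rk))\). If \(rk\) is a small multiple of \(\log n\), the large sieve
transfers the mean-square bound to an \(\ell^1\) bound on the integers. Since
the iteration does not increase \(\ell^1\) norms, the errors simply add up.

Section~\ref{sec:low} sets up this scheme and deduces
Theorems~\ref{thm:main} and~\ref{thm:digits} from two propositions, which are
proved in Sections~\ref{sec:decorrelation} and~\ref{sec:bounds}.
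Theorem~\ref{thm:coupling} is proved in Section~\ref{sec:small-primes}. It
rests on the fact that a prime dividing both a digit and the current
denominator is cancelled permanently. A very smooth factor of \(n\) can
therefore disappear early and leave no trace on the low frequencies.

\subsection{Notation}
Throughout, \(n\) is sufficiently large and \(\LL:=\log n\). We write
\((a,b)\) for the greatest common divisor, \(\tau\) for the divisor function,
\(\phi\) for Euler's function, \(\Omega\) for the number of prime factors
with multiplicity, and \(P^+\) for the largest prime factor. Also
\(\e(\theta):=\e^{2\pi i\theta}\), and \(\den\eta\) is the denominator of
\(\eta\in\Q/\Z\). Exponents in \(\LL^{O(1)}\) are absolute.

\section{An Exact Formula for the Iterates}\label{sec:exact}

A \emph{word} is a strictly increasing sequence \(w=(w_1,\dots,w_j)\) of
positive integers. Put \([w]:=w_1\cdots w_j\), and let \(J_w\) be the set of
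\(x\) whose digits begin with \(w\) and for which \(x_j>0\). By induction,
\(J_w\) is an open interval, and on it
\[
  x\longmapsto x_j=A_w+(-1)^j[w]x
\]
is a bijection onto \((0,1/(w_j+1))\). Here \(A_w\) is an integer and
\(A_{wu}=1-uA_w\). In particular \(|J_w|=1/([w](w_j+1))\) and
\(J_t=(1/(t+1),1/t)\).

Let \(\Prob\) and \(\E\) refer to a uniformly random \(x\in(0,1)\). Put
\(q_0:=0\), and let \(\FF_j\) be generated by \(q_1,\dots,q_j\). Then
\((q_j+1)x_j\) is uniform on \((0,1)\) and independent of \(\FF_j\), so that,
as in~\cite{Shallit},
\begin{equation}\label{eq:markov}
  \Prob(q_{j+1}=t\mid\FF_j)=\frac{q_j+1}{t(t+1)}\qquad(t>q_j).
\end{equation}

\begin{lemma}\label{lem:real}
\begin{enumerate}
\item[(a)] Given \(\FF_j\), the probability that \(q_{j+1}\) lies in a given
class modulo \(e\) differs from \(1/e\) by at most \(1/(q_j+1)\). The
probability that \(e\mid q_{j+1}\) is at most \(2/e\).
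\item[(b)] \(\Prob(q_{j+i}>X\mid\FF_j)\le3^i\sqrt{(q_j+1)/X}\) and
\(\Prob(q_j\le X)\le2^{-j}(X+1)\).
\item[(c)] \(\Prob\bigl((n,q_1\cdots q_k)>\sqrt n\bigr)
\le\exp\{O(k)-\LL/(2\log\LL)\}\).
\end{enumerate}
\end{lemma}

\begin{proof}
The weights in \eqref{eq:markov} decrease, and the weight of \(t\) is at most
\(1/t\). This gives (a). With \(\xi:=(q_j+1)x_j\) we have
\(1/\xi\le(q_{j+1}+1)/(q_j+1)\le2/\xi\). Since \(\E\sqrt{2/\xi}<3\) and
\(\E\xi=1/2\), part (b) follows from Markov's inequality.

Put \(s:=1/\log\LL\). Separating the primes \(p\le\LL\) from the at most
\(\LL\) larger prime factors of \(n\), we find
\begin{equation}\label{eq:prime-sums}
  \sum_{p\mid n}\frac{p^s-1}p\ll1,\qquad
  \sum_{p\mid n}p^{s-1}\ll\log\log\LL.
\end{equation}
Writing \((n,q)^s\) as a sum over the divisors of \((n,q)\) and using (a), we
get
\[
  \E\bigl[(n,q_{j+1})^s\mid\FF_j\bigr]
  \le2\prod_{p\mid n}\Bigl(1+\sum_{i\ge1}\frac{p^{is}-p^{(i-1)s}}{p^i}\Bigr)\ll1.
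\]
As \((n,q_1\cdots q_k)\le\prod_i(n,q_i)\), Markov's inequality gives (c).
\end{proof}

For a periodic function \(f\) on \(\Z\), write
\(f(b)=\sum_{\eta\in\Q/\Z}\hat f(\eta)\e(\eta b)\). The inner product and the
norm \(\|f\|_2\) are taken with respect to the mean over a period. Let
\(f^{(d)}\) be the part of \(f\) with \(\den\eta=d\). We say that \(f\) has
\emph{level} at most \(D\) if \(f^{(d)}=0\) for all \(d>D\).

For a divisor \(N\) of \(n\), which will be clear from the context, define
\begin{equation}\label{eq:Uq}
  U_qf(b):=\1_{q\mid N-b}\,f\Bigl(\frac{N-b}q\Bigr),
  \qquad\text{so that}\qquad
  \widehat{U_qf}(\eta)=\frac{\e(-N\eta)}q\hat f(-q\eta).
\end{equation}
Note that \(\|U_qf\|_2^2=\|f\|_2^2/q\), and that \(U_q\) multiplies the level
by at most \(q\).

Fix an integer cutoff \(Q\le n\). An \emph{array} is a family
\(F=(F_t)_{1\le t\le Q}\) of periodic functions. Put
\[
  (UF)_t:=\sum_{q<t}U_qF_q,
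  \qquad
  \|F\|^2:=\sum_{t\le Q}\frac{\|F_t\|_2^2}{t^3}.
\]
Let \(\mathcal X:=\Q\cap\bigcup_{t\le Q}J_t\). An array gives a function
\(\RR_NF\) on \(\mathcal X\), equal to \(F_t(b)\) at \(b/N\in J_t\) and zero
off \(N^{-1}\Z\). For a finitely supported \(\psi\) on \(\mathcal X\), let
\(T\psi\) be its push-forward under \(x\mapsto x_1\), restricted to
\(\mathcal X\). Then \(\|T\psi\|_1\le\|\psi\|_1\). We write \(\psi(J)\) for
the sum of \(\psi\) over \(J\). The preimages of \(x\in J_t\) are the points
\((1-x)/q\in J_q\) with \(q<t\), and hence
\begin{equation}\label{eq:intertwine}
  T\RR_N=\RR_NU.
\end{equation}

Fix a divisor \(n'\) of \(n\). Until Section~\ref{sec:small-primes} only
\(n'=n\) is needed. For \(x\in\mathcal X\), put
\[
  \mu_k(x):=\#\{1\le a\le n':(a/n')_k=x\}.
\]
For a word \(w\) with last letter \(q\), write \([w]/n'=M/N\) in lowest
terms, where \(M=M_w\) and \(N=N_w\). Put
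\[
  (\sigma_w)_t(b):=\1_{t>q}\,\1_{b\equiv NA_w\ (\mathrm{mod}\ M)},
  \qquad
  \lambda_w:=n'|J_w|=\frac N{M(q+1)}.
\]
The fractions \(a/n'\in J_w\) contribute exactly \(\RR_N\sigma_w\) to
\(\mu_j\), where \(j\) is the length of \(w\). Thus
\[
  \mu_j=\sum_{w\text{ of length }j}\RR_{N_w}\sigma_w.
\]

We pass from periodic functions to integers by the following lemma.

\begin{lemma}\label{lem:sieve}
Let \(f\) have level at most \(D\), and let \(I\) be a real interval. Then
\(\sum_{b\in I}f(b)=|I|\hat f(0)+O(D^2\|f\|_2)\). If \(|I|\ge D^2\), then
\[
  \sum_{b\in I}|f(b)|^2\ll|I|\,\|f\|_2^2,
  \qquad
  \sum_{b\in I}|f(b)|\ll|I|\,\|f\|_2.
\]
If an array \(F\) has level at most \(D\) and \(2D^2Q^2\le N\), then
\(\|\RR_NF\|_1\ll N\LL^{1/2}\|F\|\).
\end{lemma}

\begin{proof}
There are at most \(D^2\) frequencies, and each nonzero one has sum \(O(D)\)
over \(I\). This gives the first claim. The frequencies are
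\(D^{-2}\)-separated, so the mean-square bound is the dual form of the large
sieve inequality~\cite[Theorem~7.7]{IwaniecKowalski}. The rest follows from
Cauchy--Schwarz.
\end{proof}

\section{Low-Frequency Approximation of the Iterates}\label{sec:low}

Put
\[
  \Omega_0:=\LL^{1/100},\quad \delta:=\e^{-\Omega_0},\quad
  y:=\exp(\LL^{1/50}),\quad Q_0:=\exp(\LL^{1/20}),\quad
  j_0:=\lceil\LL^{1/10}\rceil,\quad r_0:=\lceil\LL^{1/4}\rceil.
\]
We assume that \(Q\ge\exp(\LL^{2/3})\), and we fix an integer \(r\) with
\(2\le r\le\LL^{1/4}\).

Let \(\Pi\) be the projection onto the frequencies with \(\den(N\eta)\le y\),
acting on arrays componentwise. A function or array is \emph{high} if \(\Pi\)
annihilates it. By \eqref{eq:Uq}, each \(U_q\) preserves high functions, so
\(\Pi U=\Pi U\Pi\).

We also need a slightly pruned iteration. The \emph{good digits} are the
elements of
\[
  \GG:=\{q\le n:\Omega(q)\le\Omega_0,\ P^+(q)>y,\ P^+(q)\nmid n\}.
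\]
Divide the positive integers into \emph{blocks}
\([(1+\delta)^i,(1+\delta)^{i+1})\), and write \(q\prec t\) if \(q\) lies in
an earlier block than \(t\). Define
\[
  (\tU F)_t:=\sum_{q\in\GG,\ q\prec t}U_qF_q.
\]
Let \(\tT\) be obtained from \(T\) by keeping only the transitions from
\(J_q\) to \(J_t\) with \(q\in\GG\) and \(q\prec t\). Then
\(\tT\RR_N=\RR_N\tU\), and \(\tT\) does not increase \(\ell^1\) norms.

For a word \(w\), with \(N=N_w\), define
\[
  \nu_w:=\RR_N\Pi U^2\sigma_w,\qquad
  h_w:=\RR_N(1-\Pi)U^2\sigma_w,\qquad
  \varphi_w:=\RR_N(1-\Pi)U\Pi U^2\sigma_w.
\]
These satisfy
\begin{equation}\label{eq:step}
  T^2\RR_N\sigma_w=\nu_w+h_w,
  \qquad
  T\nu_w=\varphi_w+\sum_{q<u\le Q}\nu_{wu},
\end{equation}
where \(q\) is the last letter of \(w\). The first identity follows from
\eqref{eq:intertwine}, which also gives
\(T\nu_w=\varphi_w+\RR_N\Pi U^3\sigma_w\). Now put
\(V_gf(b):=\1_{g\mid b}f(b/g)\). Then \(N_{wu}=N/(u,N)\) and
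\(U\sigma_w=\sum_uV_{(u,N)}\sigma_{wu}\). For \(g\mid N\), the map \(V_g\)
intertwines the operators \(U,\Pi\) for \(N/g\) with those for \(N\), and
\(\RR_NV_g=\RR_{N/g}\). This proves the second identity.

Call \(w\) \emph{regular} if its last letter lies in \([Q_0,Q]\) and
\(N_w\ge Q^{10r-1}\). The next two propositions contain the estimates on
which everything depends. They are proved in Section~\ref{sec:bounds}.

\begin{proposition}\label{prop:low}
If \(w\) is regular, then
\[
  \|\nu_w\|_1\ll\LL^{O(1)}\lambda_w,
  \qquad
  \|(T-\tT)\nu_w\|_1\ll\delta^{1/3}\lambda_w.
\]
Moreover, if \(v\) is a word of length \(r\) with letters at most \(Q\), and
\(0\le i<r\), then
\[
  \nu_w(J_v)=n'\sum_{u,u'}|J_{wuu'v}|+O(Q^{-2r}\lambda_w),
  \qquad
  (\tT^i\varphi_w)(J_v)\ll Q^{-2r}\lambda_w,
\]
where the sum is over those \(u,u'\) for which \(wuu'v\) is a word.
\end{proposition}

\begin{proposition}\label{prop:high}
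If \(w\) is regular, then
\(\|\tT^r\varphi_w\|_1\ll\LL^{O(1)}(5/6)^r\lambda_w\). If in addition \(w\)
has length \(j_0\) and last letter at most \(\e^{4j_0}\), then
\(\|\tT^{r_0}h_w\|_1\ll\delta\lambda_w\).
\end{proposition}

We now join the steps together. Let \(\mathcal N\) be a set of divisors of
\(n'\), all at least \(Q^{10r}\), which contains every divisor of \(n'\) that
is a multiple of one of its elements. For \(j\ge j_0\), let \(\WW_j\) be the
set of words \(w\) of length \(j\) with
\[
  Q_0\le w_{j_0}\le\e^{4j_0},\qquad w_j\le Q,\qquad N_w\in\mathcal N.
\]
These words are regular, and deleting the last letter maps \(\WW_{j+1}\) into
\(\WW_j\).

\begin{proposition}\label{prop:comparison}
Let \(\LL^{1/3}\le k\le\LL\). Suppose that
\(\|\tT^r\varphi_w\|_1\le\rho\lambda_w\) for all \(w\in\bigcup_j\WW_j\). For
a suitable absolute constant \(C\), put
\[
  \mathcal E:=\LL^C\Bigl(\rho+\delta^{1/3}+\Prob(q_{k+r}>Q)
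  +\Prob\bigl(N_{(q_1,\dots,q_k)}\notin\mathcal N\bigr)\Bigr).
\]
Then, for every set \(\mathcal V\) of words of length \(r\),
\begin{equation}\label{eq:comparison}
  \frac1{n'}\sum_{v\in\mathcal V}\mu_k(J_v)
  =\Prob\bigl((q_{k+1},\dots,q_{k+r})\in\mathcal V\bigr)+O(\mathcal E).
\end{equation}
Furthermore,
\begin{equation}\label{eq:approximation}
  \Bigl\|\mu_k-\tT^r\sum_{w\in\WW_{k-r-2}}\nu_w\Bigr\|_1\ll n'\mathcal E.
\end{equation}
\end{proposition}

\begin{proof}
Put \(s:=k-2\). Let \(\nu_j\) and \(\varphi_j\) be the sums of \(\nu_w\) and
\(\varphi_w\) over \(w\in\WW_j\), and note that
\(\sum_{w\in\WW_j}\lambda_w\le n'\). By \eqref{eq:step},
\[
  \tT\nu_j=\nu_{j+1}+\varphi_j+\epsilon_j\qquad(j_0\le j<s).
\]
Here \(\epsilon_j\) is the sum of \((\tT-T)\nu_j\) and of the \(\nu_{wu}\)
with \(w\in\WW_j\), \(u\le Q\) and \(N_{wu}\notin\mathcal N\). Such words
\(wu\) are still regular, since \(N_{wu}\ge N_w/Q\). Their intervals have
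total length at most \(\Prob(N_{(q_1,\dots,q_k)}\notin\mathcal N)\).
Proposition~\ref{prop:low} therefore gives
\(\sum_j\|\epsilon_j\|_1\ll n'\mathcal E\).

Consider
\[
  \widetilde\mu:=\tT^{s-j_0}\sum_{w\in\WW_{j_0}}T^2\RR_{N_w}\sigma_w
  =\tT^{s-j_0}\Bigl(\nu_{j_0}+\sum_{w\in\WW_{j_0}}h_w\Bigr).
\]
It counts some of the orbits counted by \(\mu_k\), so
\(0\le\widetilde\mu\le\mu_k\). The terms \(h_w\) contribute \(O(\delta n')\)
by Proposition~\ref{prop:high}. For the rest we telescope. Each \(\varphi_j\)
with \(j<s-r\) is acted on by at least \(r\) powers of \(\tT\), and so
contributes at most \(\rho n'\). Hence, up to errors \(O(n'\mathcal E)\) in
\(\ell^1\),
\begin{equation}\label{eq:telescope}
  \widetilde\mu\approx\tT^r\nu_{s-r}
  \approx\nu_s+\sum_{0\le i<r}\tT^i\varphi_{s-1-i}.
\end{equation}
Sum this over the intervals \(J_v\) with \(v\in\mathcal V\) and \(v_r\le Q\).
There are at most \(Q^r\) of them, so Proposition~\ref{prop:low} gives
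\[
  \frac1{n'}\sum_{v\in\mathcal V}\widetilde\mu(J_v)
  \ge\Prob\bigl((q_1,\dots,q_s)\in\WW_s,\ q_{k+r}\le Q,\
  (q_{k+1},\dots,q_{k+r})\in\mathcal V\bigr)-O(\mathcal E).
\]
By Lemma~\ref{lem:real}(b), \(q_{j_0}\in[Q_0,\e^{4j_0}]\) except with
probability \(O(\delta)\). The first two conditions may therefore be dropped
at a cost of \(O(\mathcal E)\). Taking \(\mathcal V\) to be the set of all
words shows that \(\widetilde\mu\) has mass at least
\(n'(1-O(\mathcal E))\). Since \(\mu_k\) has mass at most \(n'\), we get
\(\|\mu_k-\widetilde\mu\|_1\ll n'\mathcal E\), and \eqref{eq:telescope} gives
\eqref{eq:approximation}. Finally, the lower bounds for \(\mathcal V\) and
for its complement together give \eqref{eq:comparison}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:digits}, assuming
Propositions~\ref{prop:low} and~\ref{prop:high}]
Take \(n'=n\), \(r:=\lceil C_A\log\LL\rceil\) with \(C_A\ge1\) large,
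\(Q:=\lfloor n^{1/(20r)}\rfloor\), and
\(\mathcal N:=\{N\mid n:N\ge\sqrt n\}\). By Proposition~\ref{prop:high}, we
may take \(\rho=\LL^{-A-C}\). If \(k\le c\LL/\log\LL\) with \(c\) small in
terms of \(A\), then Lemma~\ref{lem:real}(b) and~(c) show that both
probabilities in \(\mathcal E\) are \(\exp\{-\gg_A\LL/\log\LL\}\). Thus
\(\mathcal E\ll\LL^{-A}\). By \eqref{eq:comparison}, all but \(O(n\LL^{-A})\)
numerators have \((a/n)_k\in J_v\) for some word \(v\) of length \(r\), and
then \(v\) lists their next \(r\) digits. Since \(r\ge\ell\),
\eqref{eq:comparison} proves Theorem~\ref{thm:digits} for \(k\ge\LL^{1/3}\).

For \(k<\LL^{1/3}\) we count directly. There are at most \(\sqrt n\) words
\(w\) of length \(k+\ell\) with letters at most \(\exp(\LL^{1/2})\). Each
\(J_w\) contains \(n|J_w|+O(1)\) fractions \(a/n\), and these intervals have
total length \(1-O(\delta)\) by Lemma~\ref{lem:real}(b). This completes the
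proof of Theorem~\ref{thm:digits}. Theorem~\ref{thm:main} is the case
\(\ell=1\), \(\mathcal V=\mathbb N\).
\end{proof}

\section{Decorrelation of Distinct Digits}\label{sec:decorrelation}

In this section we show that the contributions of two different final digits
are almost orthogonal. Write \(X\lessapprox Y\) for
\(|X|\le\exp\{O(\Omega_0\log\LL)\}Y\). The factor lost is \(y^{o(1)}\), and
it absorbs any fixed power of \(\LL\), \(2^{\Omega_0}\) or \(1/\delta\). Put
\(\mathcal S:=\{u\le n:\Omega(u)\le\Omega_0\}\). An integer \(d\le n^3\) has
\(O(\LL)\) prime factors, and so has \(\lessapprox1\) divisors in
\(\mathcal S\). Hence
\begin{equation}\label{eq:gcd-sum}
  \sum_{u\in\mathcal S}\frac{(d,u)}u\lessapprox1\qquad(d\le n^3).
\end{equation}

We begin with two auxiliary estimates. For \(m\ge1\), put
\(\|f\|_{[m]}^2:=\sum_d(d,m)\|f^{(d)}\|_2^2\).

\begin{lemma}\label{lem:restriction}
For any integer \(c\), the mean of \(|f(c+ms)|^2\) over \(s\in\Z\) is at most
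\(\tau(m)\|f\|_{[m]}^2\).
\end{lemma}

\begin{proof}
Split \(f\) into \(\tau(m)\) parts according to the value of
\(e=(\den\eta,m)\). On each part, the map \(\eta\mapsto m\eta\) divides
denominators by \(e\) and is at most \(e\)-to-one. The claim follows from
Parseval's identity and Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:characters}
Let \(d\le n^3\), \(\Delta\in\Z\) and \(d':=d/(d,\Delta)\). Let \(P\) and
\(P'\) range over two sets of primes in \((y,n]\) that do not divide \(d\).
For functions \(\psi_1,\psi_2\) on \((\Z/d\Z)^\times\),
\[
  \sum_{P\ne P'}\frac1{PP'}\sum_x\e\Bigl(\frac{\Delta x}d\Bigr)
  \psi_1(Px)\overline{\psi_2(P'x)}
  \ll\LL^4\min(y,d')^{-1/6}\|\psi_1\|_{\ell^2}\|\psi_2\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
The case \(d'=1\) is trivial. Adding the terms \(P=P'\) costs
\(O(y^{-1}\|\psi_1\|_{\ell^2}\|\psi_2\|_{\ell^2})\), so we may include them.

Work in the orthonormal basis given by the characters modulo \(d\). The two
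averages over primes become diagonal operators, with entries such as
\(S(\chi):=\sum_P\chi(P)/P\). Let \(X\) be the group of characters induced
from modulus \(d'\). Every Gauss sum modulo \(d'\) has absolute value at most
\(\sqrt{d'}\). Hence \(\e(\Delta x/d)\) is a linear combination of the
characters in \(X\), with coefficients at most
\(\sqrt{d'}/\phi(d')\ll d'^{-1/3}\). Multiplication by this function
therefore preserves the span of each coset \(\chi_0X\). It acts there as a
unitary matrix \(\Phi\) with entries \(O(d'^{-1/3})\). It suffices to treat
one coset at a time.

Put \(s:=\lceil\log d'/\log y\rceil\le3\LL\). We have
\(S(\chi_0\chi)^s=\sum_hc_h\chi(h)\), where \(|c_h|\le s!/h\) and
\(d'\le h\le n^s\). By orthogonality,
\[
  \sum_{\chi\in X}|S(\chi_0\chi)|^{2s}
  \le\phi(d')^2\Bigl(\frac{s!\,(1+s\LL)}{d'}\Bigr)^2.
\]
Thus each of the two diagonals has \(\ell^{2s}\) norm at most
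\(s(1+\LL)\ll\LL^2\) on the coset. By H\"older's inequality, each maps
\(\ell^2\) to \(\ell^p\) with norm \(O(\LL^2)\), where \(1/p=1/2+1/(2s)\).
The Riesz--Thorin theorem, applied between \(\ell^2\to\ell^2\) and
\(\ell^1\to\ell^\infty\), shows that \(\Phi\) maps \(\ell^p\) to its dual
with norm \(O(d'^{-1/(3s)})\). Since \(d'^{1/s}\ge\min(d',y^{1/2})\), the
lemma follows.
\end{proof}

\begin{lemma}\label{lem:decorrelation}
Let \(N\mid n\), let \(f_1,f_2\) have level at most \(n\), and suppose that
\(f_1\) is high. Let \(\mathcal Q_1,\mathcal Q_2\subseteq\GG\), and put
\(F_i:=\sum_{q\in\mathcal Q_i}U_qf_i\). Then
\[
  \sum_{\substack{\ell,\ell'\in\GG\\ \ell>\ell'}}
  |\langle U_\ell F_1,U_{\ell'}F_2\rangle|
  \le y^{-1/20}\|f_1\|_2\|f_2\|_2.
\]
\end{lemma}

\begin{proof}
Normalize \(\|f_1\|_2=\|f_2\|_2=1\). Write \(\ell=gu\) and \(\ell'=gv\) with
\((u,v)=1\). Then
\(\langle U_\ell F_1,U_{\ell'}F_2\rangle=g^{-1}\langle U_uF_1,U_vF_2\rangle\).
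It is therefore enough to show that
\begin{equation}\label{eq:goal}
  \sum_{u>v}|\langle U_uF_1,U_vF_2\rangle|\lessapprox y^{-1/18},
\end{equation}
where \(u,v\) run over coprime elements of \(\mathcal S\).

A \emph{configuration} is a tuple \(\bz=(u,v,q,q')\) with such \(u>v\),
\(q\in\mathcal Q_1\) and \(q'\in\mathcal Q_2\). Put
\[
  m:=uq,\quad m':=vq',\quad G:=(m,m'),\quad \Delta:=N(u-v),\quad
  P:=P^+(q),\quad P':=P^+(q').
\]
By \eqref{eq:Uq},
\begin{equation}\label{eq:form}
  \Lambda_\bz(\psi_1,\psi_2):=\langle U_uU_q\psi_1,U_vU_{q'}\psi_2\rangle
  =\frac1{mm'}\sum_\eta\e(\Delta\eta)\hat\psi_1(m\eta)
  \overline{\hat\psi_2(m'\eta)}.
\end{equation}
Directly from the definition of \(U_q\), this form vanishes unless
\(G\mid\Delta\). If \(G\mid\Delta\), it is \(G/(mm')\) times the mean of
\(\psi_1(x)\overline{\psi_2(x')}\) over the integer solutions of
\begin{equation}\label{eq:line}
  mx-m'x'=\Delta.
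\end{equation}
Here \(x\) runs over a class modulo \(m'/G\), and \(x'\) over a class modulo
\(m/G\). Lemma~\ref{lem:restriction} gives
\begin{equation}\label{eq:trivial}
  \Lambda_\bz(\psi_1,\psi_2)\lessapprox
  \frac G{mm'}\|\psi_1\|_{[m'/G]}\|\psi_2\|_{[m/G]}.
\end{equation}
We will apply Cauchy--Schwarz to sums of \eqref{eq:trivial}. For this, put
\[
  W_d(\bz):=\frac{(dm,m')}{mm'},\qquad W_d'(\bz):=\frac{(dm',m)}{mm'}.
\]
Then
\[
  \frac G{mm'}\|\psi\|_{[m'/G]}^2=\sum_dW_d(\bz)\|\psi^{(d)}\|_2^2,
  \qquad
  \frac G{mm'}\|\psi\|_{[m/G]}^2=\sum_dW'_d(\bz)\|\psi^{(d)}\|_2^2.
\]
Since \((dm,m')\le(dm,v)(dm,q')\), \eqref{eq:gcd-sum} and symmetry give
\begin{equation}\label{eq:weights}
  \sum_{\bz\in\mathcal S^4}\bigl(W_d(\bz)+W_d'(\bz)\bigr)\lessapprox1
  \qquad(d\le n).
\end{equation}

\medskip\noindent\emph{Step 1: degenerate configurations.}
Suppose that \(P\mid u-v\), so that \(P\nmid uv\). Removing all factors \(P\)
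from \(q\) and \(q'\) multiplies \(W_d(\bz)\) by at least \(P>y\). Given
\(u\ne v\), there are at most \(\LL\) choices for \(P\), and there are
\(O(\Omega_0^2)\) choices for its exponents in \(q\) and \(q'\). Hence the
sum of \(W_d\) over these configurations is \(\lessapprox1/y\). By
\eqref{eq:trivial}, \eqref{eq:weights} and Cauchy--Schwarz, they contribute
\(\lessapprox y^{-1/2}\) to \eqref{eq:goal}. The same argument with \(W_d'\)
handles \(P'\mid u-v\).

In the remaining configurations neither \(P\) nor \(P'\) divides \(\Delta\),
since they do not divide \(n\). So \(\Lambda_\bz\) vanishes if one of them
divides \(G\). We may therefore restrict to configurations with
\begin{equation}\label{eq:generic}
  P\nmid(u-v)m',\qquad P'\nmid(u-v)m.
\end{equation}
Put \(E_Pf:=\sum_{P\nmid d}f^{(d)}\), and decompose
\begin{equation}\label{eq:three}
  \Lambda_\bz(f_1,f_2)=\Lambda_\bz(f_1,(1-E_P)f_2)
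  +\Lambda_\bz((1-E_{P'})f_1,E_Pf_2)+\Lambda_\bz(E_{P'}f_1,E_Pf_2).
\end{equation}

\medskip\noindent\emph{Step 2: the first two terms of \eqref{eq:three}.}
Put \(\psi:=(1-E_P)f_2\). Write \(q'=P'q_0'\) and \(m=P^\alpha m_1\) with
\(P\nmid m_1\). By \eqref{eq:generic}, \(G=(m_1,vq_0')\) does not depend on
\(P'\). On the line \eqref{eq:line} we have \(x'\equiv c\pmod P\), where
\(c\) is defined by
\[
  P'vq_0'c\equiv-\Delta\not\equiv0\pmod P.
\]
We may thus replace \(\psi\) by \(\1_c\psi\) in \eqref{eq:trivial}, where
\(\1_c\) is the indicator of this class. Also
\(\|\1_c\psi\|_{[m/G]}^2\le P^\alpha\|\1_c\psi\|_{[m_1/G]}^2\).

The Fourier multiplier \((\den\eta,m_1/G)\) is invariant under
\(\eta\mapsto\eta+1/P\), so it commutes with multiplication by \(\1_c\). It
follows that
\[
  \sum_{c\bmod P}\|\1_c\psi\|_{[m_1/G]}^2=\|\psi\|_{[m_1/G]}^2.
\]
Fix \(u,v,q,q_0'\). Then \(c\) determines \(P'\) modulo \(P\), and the sum of
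\(1/P'\) over \(P'\in(y,n]\) in one class modulo \(P\) is \(O(\LL/y)\).
Therefore
\[
  \sum_{P'}\frac G{mm'}\|\1_c\psi\|_{[m/G]}^2
  \ll\frac\LL y\cdot\frac G{m_1vq_0'}\|\psi\|_{[m_1/G]}^2
  =\frac\LL y\sum_{d:\,P\mid d}\|f_2^{(d)}\|_2^2\,
  \frac{(dvq_0',m_1)}{m_1vq_0'}.
\]
The last fraction is \(W_d'(u_1,v,q_1,q_0')\), where \(u_1\) and \(q_1\) are
the parts of \(u\) and \(q\) prime to \(P\). For fixed \(d\), the pair
\((u,q)\) is determined by \((u_1,q_1)\), the prime \(P\mid d\), and two
exponents of size at most \(\Omega_0\). So \eqref{eq:weights} gives
\[
  \sum_\bz\frac G{mm'}\|\1_c\psi\|_{[m/G]}^2\lessapprox\frac1y.
\]
By Cauchy--Schwarz, the first term of \eqref{eq:three} contributes
\(\lessapprox y^{-1/2}\). The second term is treated symmetrically, using
\(\|E_Pf_2\|_{[m/G]}\le\|f_2\|_{[m/G]}\).

\medskip\noindent\emph{Step 3: the last term of \eqref{eq:three}.}
By \eqref{eq:generic}, this term is the sum \eqref{eq:form} for \(f_1,f_2\),
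restricted to those \(\eta\) whose denominator \(d\) is prime to \(PP'\).
Write \(q=Pq_0\) and \(q'=P'q_0'\). Fix \(d\) and
\(\bz_0:=(u,v,q_0,q_0')\), and put
\[
  m_0:=uq_0,\qquad m_0':=vq_0',\qquad e_1:=(d,m_0),\qquad e_2:=(d,m_0').
\]
Apart from \(P\ne P'\), the conditions on \(P\) and on \(P'\) are now
separate. Only \(d\le n^3\) can contribute. Apply
Lemma~\ref{lem:characters} to \(\psi_1(x):=\hat f_1(m_0x/d)\) and
\(\psi_2(x):=\hat f_2(m_0'x/d)\). These satisfy
\(\|\psi_i\|_{\ell^2}^2\le e_i\|f_i^{(d/e_i)}\|_2^2\). With
\(\theta:=\min(y,\den(\Delta/d))^{-1/6}\), the total contribution is
\[
  \lessapprox\sum_{\bz_0,d}\frac{\theta\sqrt{e_1e_2}}{m_0m_0'}
  \|f_1^{(d/e_1)}\|_2\|f_2^{(d/e_2)}\|_2\le(\Sigma_1\Sigma_2)^{1/2},
\]
where
\[
  \Sigma_1:=\sum_{\bz_0,d}\frac{\theta^2e_2}{m_0m_0'}\|f_1^{(d/e_1)}\|_2^2,
  \qquad
  \Sigma_2:=\sum_{\bz_0,d}\frac{e_1}{m_0m_0'}\|f_2^{(d/e_2)}\|_2^2.
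\]
Given \(\bz_0\) and \(d_2=d/e_2\), there are at most \(\tau(m_0')\) values of
\(d\), and each has \(e_1\le(d_2m_0',m_0)\). Hence \(\Sigma_2\lessapprox1\)
by \eqref{eq:weights}.

In \(\Sigma_1\), put \(d_1:=d/e_1\) and \(d^*:=d_1/(d_1,N)\). Since \(f_1\)
is high, we may assume that \(d^*>y\). Moreover
\(\den(\Delta/d)\ge h:=d^*/(d^*,u-v)\). Arguing as for \(\Sigma_2\), we get
\[
  \Sigma_1\lessapprox\sum_{d_1}\|f_1^{(d_1)}\|_2^2
  \sum_{\bz_0}\min(y,h)^{-1/3}W_{d_1}(\bz_0).
\]
The terms with \(h>y^{1/3}\) give \(\lessapprox y^{-1/9}\). In the other
terms \(u\equiv v\pmod{d^*/h}\) for some \(h\le y^{1/3}\). As \(u>v\), the
sum of \(1/u\) over all such \(u\) is
\(O(\LL y^{2/3}/d^*)=O(\LL y^{-1/3})\). Since \((u,v)=1\),
\[
  W_{d_1}(\bz_0)\le\frac{(d_1uq_0,q_0')}{q_0'}\cdot\frac1u\cdot
  \frac{(d_1q_0,v)}v\cdot\frac1{q_0}.
\]
Summing over \(q_0',u,v,q_0\) in this order and using \eqref{eq:gcd-sum}, we
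see that these terms give \(\lessapprox y^{-1/3}\). Thus
\(\Sigma_1\lessapprox y^{-1/9}\), and \eqref{eq:goal} follows.
\end{proof}

\section{Upper Bounds for the Low and High Parts}\label{sec:bounds}

We first turn Lemma~\ref{lem:decorrelation} into a contraction estimate. It
holds for any cutoff \(Q\le n\).

\begin{lemma}\label{lem:contraction}
Let \(H\) be a high array, and let \(i\ge1\). If \(H,\tU H,\dots,\tU^iH\)
have level at most \(n\), then
\[
  \|\tU^iH\|\ll(5/6)^i\bigl(\|\tU H\|+\|\tU^2H\|\bigr).
\]
\end{lemma}

\begin{proof}
The arrays \(\tU^jH\) with \(j\ge1\) are high, and their components are
constant on blocks. We show that every such array \(F\) of level at most
\(n\) satisfies
\begin{equation}\label{eq:recursion}
  \|\tU^2F\|^2\le\tfrac12\|\tU F\|^2+\tfrac19\|F\|^2.
\end{equation}
The lemma then follows by induction, because
\((2/3)^2=\frac12\cdot\frac23+\frac19\) and \(\sqrt{2/3}<5/6\).

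Put \(F':=\tU F\). Expanding the square gives
\[
  \|\tU F'\|^2=\sum_{\substack{\ell,\ell'\in\GG\\ \ell,\ell'\le Q}}
  \gamma(\ell,\ell')\langle U_\ell F'_\ell,U_{\ell'}F'_{\ell'}\rangle,
  \qquad
  \gamma(\ell,\ell'):=\sum_{\substack{t\le Q\\ \ell,\ell'\prec t}}\frac1{t^3}
  \le\frac1{2\max(\ell,\ell')^2}.
\]
The diagonal is at most
\(\sum_\ell\|F'_\ell\|_2^2/(2\ell^3)=\frac12\|F'\|^2\).

For the other terms, consider the blocks \(\mathcal B\) that meet \(\GG\) and
precede the block of \(Q\). There are \(\lessapprox1\) of them. Let
\(t_{\mathcal B}\) be the least element of \(\mathcal B\), and let
\(f_{\mathcal B}\) be the common value of \(F_t\) on \(\mathcal B\). Since
\(t_{\mathcal B}>y/2\), the block has \(\asymp\delta t_{\mathcal B}\)
elements, so \(\|f_{\mathcal B}\|_2\lessapprox t_{\mathcal B}\|F\|\). Now
\(F'_\ell\) is the sum of the functions
\(\sum_{q\in\mathcal B\cap\GG}U_qf_{\mathcal B}\) over the blocks before
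\(\ell\). If \(\mathcal B\) precedes \(\ell\) and \(\mathcal B'\) precedes
\(\ell'\), then \(\gamma(\ell,\ell')\le1/(t_{\mathcal B}t_{\mathcal B'})\).
Applying Lemma~\ref{lem:decorrelation} to each pair of blocks, we find that
the off-diagonal terms total \(\lessapprox y^{-1/20}\|F\|^2\). This proves
\eqref{eq:recursion}.
\end{proof}

We next bound the arrays to which this lemma will be applied. Fix a regular
word \(w\) with last letter \(q\), and write \(M=M_w\) and \(N=N_w\). Put
\(Z:=\exp(\LL^{1/25})\). Let \(\beta(d):=y\) if \((d,N)>Z\), and
\(\beta(d):=1\) otherwise. Say that an array \(F\) has \emph{type}
\((\kappa,X)\) if \(F_t=0\) for \(t\le q\) and
\[
  |\hat F_t(\eta)|\le X\,\frac{\beta(d)\tau(d)^\kappa}d
  \qquad(d=\den\eta)
\]
for all \(t\) and \(\eta\). Only bounded values of \(\kappa\) will occur.

\begin{lemma}\label{lem:type}
\begin{enumerate}
\item[(a)] The operators \(\Pi\) and \(1-\Pi\) preserve type. The operators
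\(U\) and \(\tU\) send type \((\kappa,X)\) to type \((\kappa+1,2\LL X)\).
\item[(b)] If \(F\) has type \((\kappa,X)\) and level at most \(n\), then
\(\|F_t\|_2\ll\LL^{O(1)}X\) and \(\|F\|\ll\LL^{O(1)}X/q\).
\item[(c)] The array \(\sigma_w\) has type \((0,1)\). The array
\(\Pi U^2\sigma_w\) has type \((1,O(\LL^2/M))\) and level at most \(Q^3\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:Uq}, because \(\beta\) and \(\tau\) are
monotone under divisibility and \(\sum_{u\le Q}(d,u)/u\le2\LL\tau(d)\).

For (b), Parseval's identity gives
\[
  \|F_t\|_2^2\le X^2\Bigl(1+y^2\sum_{e\mid N,\ e>Z}\frac{\tau(e)^{2\kappa}}e\Bigr)
  \sum_{d\le n}\frac{\tau(d)^{2\kappa}}d.
\]
By Rankin's trick and \eqref{eq:prime-sums}, the sum over \(e\) is
\(\ll\LL Z^{-1/\log\LL}\le y^{-2}\). This proves (b).

The first claim in (c) holds because the nonzero coefficients of \(\sigma_w\)
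have size \(1/M\) and denominator dividing \(M\). For the second, let
\(d=\den\eta\) with \(d/(d,N)\le y\). The coefficient of \((U^2\sigma_w)_t\)
at \(\eta\) has absolute value
\begin{equation}\label{eq:coefficient}
  \frac1M\Bigl|\sum_{q<u<v<t}\frac1{uv}\,\E_a\,\e\bigl(v\eta(N-ua)\bigr)\Bigr|,
\end{equation}
where \(\E_a\) is the mean over the class \(NA_w\bmod M\). This mean vanishes
unless \(d\mid uvM\). As \((M,N)=1\), that forces \((d,N)\mid uv\), and hence
\(d\le yQ^2\le Q^3\).

If \((d,N)>Z\), then \eqref{eq:coefficient} is at most
\[
  \frac1M\sum_{\substack{u,v\le Q\\(d,N)\mid uv}}\frac1{uv}
  \ll\frac{\LL^2\tau(d)}{M(d,N)}\le\frac{\LL^2y\tau(d)}{Md},
\]
as required. Otherwise \(d^2\le(yZ)^2\le q\). The sum of
\(\e(v\eta(N-ua))/v\) over \(v\) is \(O(\LL)\) if \(d\mid N-ua\), and is
\(O(d/q)=O(1/d)\) if not. The sum of \(1/u\) over \(u\in(q,Q]\) in any one
class modulo \(d\) is \(O(\LL/d)\). It therefore suffices to show that
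\(ua\equiv N\pmod d\) has probability at most \(\tau(d)/d\), when \(u\) is
uniform modulo \(d\) and \(a\) is uniform in its class.

By the Chinese remainder theorem we may take \(d=p^i\). If \(p\nmid N\), each
\(a\) allows at most one \(u\). If \(p\mid N\), then \(p\nmid M\), so \(a\)
is uniform modulo \(p^i\). The number of solutions \((u,a)\) is then at most
\(\sum_{a\bmod p^i}(a,p^i)\le(i+1)p^i\). This proves (c).
\end{proof}

Put \(F:=\Pi U^2\sigma_w\) and \(H:=(1-\Pi)UF\), so that \(\nu_w=\RR_NF\) and
\(\varphi_w=\RR_NH\). The array \(\tU^iH\) has level at most \(Q^{i+4}\).
Since \(\lambda_w\asymp N/(Mq)\), Lemmas~\ref{lem:contraction}
and~\ref{lem:type} give
\begin{equation}\label{eq:norms}
  \|F_t\|_2+\|H_t\|_2\ll\frac{\LL^{O(1)}}M,\qquad
  \|F\|\ll\frac{\LL^{O(1)}\lambda_w}N,\qquad
  \|\tU^iH\|\ll\Bigl(\frac56\Bigr)^i\frac{\LL^{O(1)}\lambda_w}N
\end{equation}
for \(0\le i\le r\). The condition \(N\ge Q^{10r-1}\) ensures that all
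intervals to which we apply Lemma~\ref{lem:sieve} below are long enough.

\begin{proof}[Proof of Proposition~\ref{prop:low}]
The bound for \(\|\nu_w\|_1\) follows from \eqref{eq:norms} and
Lemma~\ref{lem:sieve}.

The norm \(\|(T-\tT)\nu_w\|_1\) is at most the sum of \(|\nu_w(x)|\) over
those \(x\in J_u\), \(u>q\), for which either \(u\notin\GG\) or the next
digit lies in the block of \(u\). The second condition confines \(x\) to a
subinterval of length \(\delta|J_u|\). If \(u>Q_0\) and
\(\Omega(u)\le\Omega_0\), then \(P^+(u)>y\). Hence, for \(X\le n\), the
number of \(u\in(Q_0,X]\) outside \(\GG\) is at most
\[
  \sum_{u\le X}(3/2)^{\Omega(u)-\Omega_0}+\sum_{p\mid n,\ p>y}\frac Xp
  \ll X\bigl(\LL^{3/2}(2/3)^{\Omega_0}+\LL/y\bigr)\ll X\delta^{2/5}.
\]
Lemma~\ref{lem:sieve} and \eqref{eq:norms} now give
\[
  \|(T-\tT)\nu_w\|_1\ll\frac{N\LL^{O(1)}}M
  \Bigl(\sum_{\substack{q<u\le Q\\u\notin\GG}}\frac1{u^2}+\frac\delta q\Bigr)
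  \ll\delta^{1/3}\lambda_w.
\]

For the last two claims, apply the first part of Lemma~\ref{lem:sieve} to the
interval \(NJ_v\) and the component with index \(t=v_1\). The level is at
most \(Q^{r+3}\), and the component has norm at most \(Q^2\lambda_w/N\) by
\eqref{eq:norms}. The error is thus
\(O(Q^{2r+8}\lambda_w/N)=O(Q^{-2r}\lambda_w)\). A high function has mean
zero, while
\[
  N|J_v|\,\hat F_t(0)=\sum_{q<u<u'<t}\frac{N|J_v|}{Muu'}
  =n'\sum_{u,u'}|J_{wuu'v}|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
The first claim follows from \eqref{eq:norms} and Lemma~\ref{lem:sieve}.

For the second, note that \(\log M\le4j_0^2\ll\LL^{1/5}\). Put
\(H':=(1-\Pi)U^2\sigma_w\). It has type \((2,4\LL^2)\) and level at most
\(Q^3\), so \(\|H'_t\|_2\ll\LL^{O(1)}\). Let
\(Q_1:=\lfloor\exp(\LL^{1/3})\rfloor\).

The components of \(\tU^iH'\) with index at most \(Q_1\) do not change if the
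cutoff is lowered to \(Q_1\). For \(i\le r_0\) they have level at most
\(MQ_1^{r_0+2}\le Q\). By Lemmas~\ref{lem:contraction}, \ref{lem:type}
and~\ref{lem:sieve} with this cutoff, they contribute
\[
  \ll N\LL^{O(1)}(5/6)^{r_0}/q\ll\LL^{O(1)}M(5/6)^{r_0}\lambda_w
  \ll\delta\lambda_w
\]
to \(\|\tT^{r_0}h_w\|_1\).

The other components contribute at most the sum of \(|h_w(x)|\) over
\(x\in\mathcal X\) with \(x<1/(q+1)\) and \(q_{r_0+1}(x)>Q_1\). This set is
covered by the intervals \(J_t\) with \(Q_1<t\le Q\) and, for each word \(v\)
with at most \(r_0\) letters, all in \((q,Q_1]\), by the part of \(J_v\) on
which the next digit exceeds \(Q_1\). Each of these intervals has length at
least \(Q^{-3}\). By Lemma~\ref{lem:real}(b), their total length is at most
\(3^{r_0+1}((q+1)Q_1)^{-1/2}\). Lemma~\ref{lem:sieve} bounds the contribution
by
\[
  \ll\LL^{O(1)}M3^{r_0}\e^{2j_0}Q_1^{-1/2}\lambda_w\ll\delta\lambda_w.\qedhere
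\]
\end{proof}

\section{Denominators with Many Small Prime Factors}\label{sec:small-primes}

For Theorem~\ref{thm:coupling}, the number of steps \(r\) must be an
arbitrarily small multiple of \(\log\LL\). This is possible when the
denominator contains high powers of many small primes, since the high
frequencies then decay faster.

\begin{lemma}\label{lem:fast}
Let \(B>1\), and let \(R\) be the product of the primes up to \(z\), where
\(z\) is fixed and large in terms of \(B\). If \(w\) is regular and
\(R^r\mid N_w\), then
\[
  \|\tT^r\varphi_w\|_1\ll_{z}\LL^{O(1)}B^{-r/4}\lambda_w.
\]
\end{lemma}

\begin{proof}
We keep the notation of \eqref{eq:norms}. Let \(\mathcal Z\) be the set of
integers that are divisible by some \(g\mid R^r\) with \(g>B^r\). The sum of
\(1/g\) over such \(g\) is at most
\(B^{-r/2}\prod_{p\mid R}(1-p^{-1/2})^{-1}\). Since \(R^r\le N|J_t|\), the
set \(\mathcal Z\) has density \(O_z(B^{-r/2})\) in each interval \(NJ_t\).
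By Cauchy--Schwarz, Lemma~\ref{lem:sieve} and \eqref{eq:norms}, the points
\(b/N\) with \(b\in\mathcal Z\) contribute an acceptable amount to
\(\|\tT^r\varphi_w\|_1\).

If \(a/N\in J_v\) for a word \(v\) of length \(r\), then its \(r\)-th iterate
is \(b/N\) with \(b\equiv\pm[v]a\pmod N\). Thus \(b\) is divisible by
\(g_v:=\prod_i(v_i,R)\), which is a divisor of \(R^r\). By
Lemma~\ref{lem:sieve} and \eqref{eq:norms}, the points with
\(b\notin\mathcal Z\) therefore contribute
\[
  \ll\frac{N\LL^{O(1)}}M\sum_{v_1>q,\ g_v\le B^r}|J_v|
  =\LL^{O(1)}\lambda_w\,
  \Prob\Bigl(\prod_{i=1}^r(q_{j+i},R)\le B^r\Bigm|q_j=q\Bigr),
\]
where \(j\) is the length of \(w\). By Lemma~\ref{lem:real}(a), once the
digits exceed \(R\), the conditional expectation of each \((q_{j+i},R)^{-1}\)
is at most \(2\prod_{p\le z}(1-1/p+1/p^2)\). This is at most \(B^{-2}\) if
\(z\) is large. By Markov's inequality, the probability above is then at most
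\(B^{-r}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
We may assume that \(\varepsilon\le1\). Choose \(B\) large in terms of
\(\varepsilon\) and \(A\), and let \(z,R\) be as in Lemma~\ref{lem:fast}. For
a large integer \(m\), put
\[
  h:=2\Bigl\lfloor\frac{\varepsilon m\log m}{20\log R}\Bigr\rfloor,\qquad
  n':=R^h,\qquad
  n_0:=\prod_{z<p\le\sqrt m}p^{\lfloor m/(4p)\rfloor},\qquad n:=n_0n'.
\]
Then \(\log n'\sim\varepsilon m\log m/10\) and, by Mertens' estimate,
\(\log n_0\sim m\log m/8\). Hence \(n'\le n^\varepsilon\) and
\(\LL\asymp m\log m\).

We apply Proposition~\ref{prop:comparison} to the two denominators \(n\) and
\(n'\), marking the objects attached to the second with a prime. In both
cases the parameters of Section~\ref{sec:low} are defined in terms of \(n\),
and we take
\[
  k:=m,\qquad Q:=\lfloor\e^{5m}\rfloor,\qquad
  r:=\Bigl\lfloor\frac{\varepsilon\log m}{2000}\Bigr\rfloor.
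\]
Let \(\mathcal N\) consist of the divisors that are multiples of
\(R^{h/2}\). This is allowed because \(R^{h/2}\ge Q^{10r}\). The sets
\(\WW_j\) are the same for both denominators.

Since \(r\le h/2\) and \(r\asymp\varepsilon\log\LL\), Lemma~\ref{lem:fast}
allows us to take \(\rho=\LL^{-A-C}\). By Lemma~\ref{lem:real}(b),
\(\Prob(q_{k+r}>Q)\ll3^{2m}\e^{-5m/2}\). Let \(v_p\) denote the \(p\)-adic
valuation. Lemma~\ref{lem:real}(a) gives
\(\E[\e^{v_p(q_{j+1})/2}\mid\FF_j]\ll1\), because \(\e^{1/2}<2\). Hence
\(v_p(q_1\cdots q_k)>h/2\) has probability at most \(\e^{O(m)-h/4}\), where
\(h/m\to\infty\). Thus \(\mathcal E\ll\LL^{-A}\) for both denominators.

Put \(j:=k-r-2\). Call a word \(w\in\WW_j\) \emph{saturated} if
\[
  v_p([w])\ge v_p(n_0)+\log_2y\qquad\text{for all }p\mid n_0.
\]
Let \(p\le\sqrt m\) and \(m/4<i\le3m/4\). Since \(q_{i-1}\ge i-1\),
Lemma~\ref{lem:real}(a) shows that \(p\mid q_i\) has conditional probability
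at least \(0.9/p\). By Chernoff's bound, at least \(m/(3p)\) of these digits
are divisible by \(p\), except with probability \(\exp(-c\sqrt m)\) for an
absolute constant \(c>0\). Also \(m/(3p)-m/(4p)\ge\sqrt m/12\ge\log_2y\).
Consequently the intervals of the unsaturated words have total length at most
\(\sqrt m\exp(-c\sqrt m)\).

Let \(w\) be saturated. Then \(n_0\mid[w]\) and \((n_0,n')=1\), so
\(N_w=N_w'=:N\) and \(M_w'=n_0M_w\). At a frequency \(\eta\) whose
denominator divides the relevant modulus, the Fourier coefficients of the
nonzero components of \(\sigma_w\) and \(\sigma_w'\) are
\[
  \frac{\e(-NA_w\eta)}{M_w}\qquad\text{and}\qquad\frac{\e(-NA_w\eta)}{M_w'}.
\]
Both moduli are prime to \(N\), so \(\Pi\) keeps exactly the frequencies with
denominator at most \(y\). By saturation, \(M_w\) and \(M_w'\) have the same
divisors up to \(y\). Hence \(\Pi\sigma_w=n_0\Pi\sigma_w'\). Since
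\(\Pi U^2=\Pi U^2\Pi\), we obtain
\[
  \frac{\nu_w}n=\frac{\nu_w'}{n'}.
\]
The unsaturated words are negligible by Proposition~\ref{prop:low}. So
\eqref{eq:approximation} gives
\[
  \Bigl\|\frac{\mu_k}n-\frac{\mu_k'}{n'}\Bigr\|_1\ll\LL^{-A}.
\]
Both measures have mass \(1-O(\LL^{-A})\), by \eqref{eq:comparison}. If
\(x_k\in\mathcal X\), then the length of the expansion of \(x\) is \(k\) plus
that of \(x_k\). The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conjectures}]
For (a), take \(\varepsilon<c/C\) in Theorem~\ref{thm:coupling}. The
intervals \([c\log n',C\log n']\) and \([c\log n,C\log n]\) are disjoint, yet
each would contain \(\PP(n,a)\) for a proportion at least \(2/3-o(1)\) of the
\(a\le n\). This is impossible.

For (b), take \(A\) large. The first hypothesis and
Theorem~\ref{thm:coupling} give
\(\overline\PP(n)=\overline\PP(n')+o(1)\). The second then gives
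\(\overline\PP(n)\ll\varepsilon\log n\) for infinitely many \(n\), with an
implied constant independent of \(\varepsilon\).
\end{proof}

\begin{remark}\label{rem:end}
The following is only a heuristic. For \(n=m!\), each digit cancels on
average about \(\sum_{p\le m}(\log p)/p\sim\log m\) from the logarithm of the
denominator. The denominator should therefore be exhausted after about
\(m\sim\log n/\log\log n\) steps. We thus expect that
Theorem~\ref{thm:main} has the correct order for factorials, while
\(\overline\PP(n)\sim\log n\) for prime \(n\). A proof of either statement
would have to handle digits as large as a fixed power of the current
denominator, and our method does not reach that range.
\end{remark}

\end{document}
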